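\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\varsh}{\mathop{\rm sh}\nolimits}
\newcommand{\varch}{\mathop{\rm ch}\nolimits}
\newcommand{\varth}{\mathop{\rm th}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\bam}{\,\overline {\!m\!}\,}

\begin{document}

\title[Dobrushin states by dominated convergence]
{Dobrushin states in the $\boldsymbol{\phi^4_1}$ model\\
by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the $\phi^4_1$-measure at temperature $\epsilon$ in the
interval $[-\ell,\ell]$, with the two opposite phases imposed at the
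endpoints. Bertini, Brassesco, and Butt\`a proved that, for
$\ell=\frac14\log\epsilon^{-1}$ and $\epsilon\to0$, this measure
converges to the law of a single interface whose center has density
proportional to $\exp\{-16\varch(4z)\}$. We give a short and
self-contained proof of their theorem. After conditioning on the value
of the field at the origin, we compare each half of the profile with an
explicit diffusion. The resulting weight is bounded uniformly in
$\epsilon$ and its limit is an elementary integral, so that the theorem
follows by dominated convergence. Neither a tightness argument nor the
stochastic Allen--Cahn dynamics is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}
\thispagestyle{empty}

In one space dimension, the van der Waals free energy of an order
parameter profile $m$ is
\begin{equation}
\label{F}
\mc F(m)=\int\!dt\,\Big[\frac12\,m'(t)^2+2V(m(t))\Big],
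\qquad V(m)=\frac14\big(m^2-1\big)^2 .
\end{equation}
The constants $\pm1$ are the pure phases. Among the profiles that
connect $-1$ to $+1$ on the whole line, the free energy is minimized by
the interfaces $\bam_z(t)=\varth(t-z)$, $z\in\bb R$, all of which cost
$\frac43$. This degeneracy is lifted if the two phases are imposed at
the endpoints of a bounded interval $[-\ell,\ell]$. The boundary then
repels the interface, and to leading order the cost of moving it from
$0$ to $z$ is $16\,e^{-4\ell}[\varch(4z)-1]$, see
\cite[Thm.~2.2]{BBB}.

At temperature $\epsilon$ the profile is distributed according to the
Gibbs measure with formal weight $\exp\{-\epsilon^{-1}\mc F\}$, which
is the $\phi^4_1$-measure with Dobrushin boundary conditions. The
repulsion and the thermal fluctuations balance when
$\epsilon=e^{-4\ell}$. The main theorem of Bertini, Brassesco, and
Butt\`a \cite[Thm.~2.3]{BBB} states that in this scaling the measure
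converges, in the topology of uniform convergence on $\bb R$, to the law
of $\bam_z$, where $z$ has density proportional to
$\exp\{-16\varch(4z)\}$. The limit is not translation invariant and is
called a Dobrushin state.

Our purpose is to prove this theorem by a direct computation. Beyond
Gaussian integration, the argument uses only Girsanov's theorem,
It\^o's formula, and the inequalities of Doob and Gronwall. No result
of \cite{BBB} is used. In particular, the variational theorems of that
paper play no role here, and we do not reprove them.

\medskip
To our knowledge, the only earlier proof is the original one, which has
two parts. First, the measure is compared with a diffusion whose drift
is the gradient of the classical action. This action is known only
implicitly, and the a priori bound on the density is $e^{O(\ell)}$.
Tightness and concentration near the interfaces are then deduced from a
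series of barrier estimates on the diffusion and from a detailed study
of the mechanical problem. Second, the limit is identified through the
dynamics, by means of the theorem proven in \cite{BBBdyn} on the motion
of the interface in the stochastic Allen--Cahn equation. Later works
treat longer intervals, where the repulsion is not seen. Weber \cite{W}
proves concentration near the interfaces for polynomial lengths. Otto,
Weber, and Westdickenberg \cite{OWW} reach exponential lengths and show
that the interface is uniformly distributed on scales much larger than
$\log\epsilon^{-1}$. Bertini, Butt\`a, and Di Ges\`u \cite{BBD} obtain
large deviations and sharp asymptotics for the number of interfaces
with free boundary conditions.

Several ideas used below are borrowed. The change of measure built on
the Hamilton--Jacobi equation is that of \cite[Prop.~4.1]{BBB}, and
formulae of this kind go back to Elworthy and Truman \cite{ET}.
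Replacing the unknown drift of a bridge by an explicit one, at the
price of a weight, is the principle of the guided bridges of
\cite{DH,SMZ}. Integrating over the midpoint in order to handle a
continuum of minimizers is Molchanov's method for heat kernels
\cite{Mo}, see also \cite{NS}. The cancellation that produces the
constant $\frac43$ is the completion of the square of \cite{Bo,MM}.
What we add is a choice of the drift for which the weight is at once
explicit, nonsingular, and uniformly bounded.

\section{Notation and results}
\label{sec:2}

We keep the setting of \cite{BBB} and refer to the space variable $t$
as time. Let $\mc X$ be the set of continuous functions
$x:\bb R\to\bb R$ such that $x(t)\to\pm1$ as $t\to\pm\infty$, with the
distance $\|x-x'\|_\infty$ and its Borel $\sigma$-algebra. We write
$\varsh$, $\varch$, $\varth$ for the hyperbolic functions, $r_\pm$ for
the positive and negative parts of $r\in\bb R$, and $\mu(F)$ for the
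integral of $F$ with respect to $\mu$. Throughout the paper
\begin{equation}
\label{scal}
\epsilon\in(0,1),\qquad \ell=\frac14\log\epsilon^{-1}.
\end{equation}

Let $\varrho_\epsilon$ be the law on $\mc X$ of the Brownian bridge
with diffusion coefficient $\epsilon$ that goes from $-1$ at time
$-\ell$ to $1$ at time $\ell$, extended by $x(t)=\sgn(t)$ for
$|t|\ge\ell$. The $\phi^4_1$-measure with Dobrushin boundary conditions
is
\begin{equation}
\label{mu}
\mu_\epsilon(dx):=\frac1{Z_\epsilon}\,
\exp\Big\{-\epsilon^{-1}\int_{-\ell}^{\ell}\!dt\,2V(x(t))\Big\}\,
\varrho_\epsilon(dx),
\end{equation}
where $Z_\epsilon$ is the normalization. The following statement is
\cite[Thm.~2.3]{BBB}.

\begin{theorem}
\label{t:1}
As $\epsilon\to0$, the measure $\mu_\epsilon$ converges weakly in
$\mc X$ to the law of $\bam_z$, where $z$ has density proportional to
$e^{-16[\varch(4z)-1]}$. That is, for each bounded and continuous
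$F:\mc X\to\bb R$,
\[
\lim_{\epsilon\to0}\mu_\epsilon(F)=
\frac{\int\!dz\,e^{-16[\varch(4z)-1]}\,F(\bam_z)}
{\int\!dz\,e^{-16[\varch(4z)-1]}}\,.
\]
\end{theorem}

The proof also gives the sharp asymptotics of $Z_\epsilon$ and the
convergence of the law of $x(0)$ in total variation, see the remark at
the end of Section~\ref{sec:4}.

\smallskip
\noindent\emph{Strategy of the proof.}
We parametrize the interface by the value $y=x(0)$. Given $y$, the two
halves $1-x(t)$ and $1+x(-t)$, $t\in[0,\ell]$, are independent. Each of
them is a path $u$ that ends at $0$ and moves in the potential
\[
W(u):=2V(1-u)=\frac12\,u^2(2-u)^2 .
\]
Reading both halves from the origin outwards makes the problem stable:
for $|y|<1$ they relax to the pure phases, and the noise is only a small
perturbation. All the randomness that survives in the limit is carried
by $y$.

We compare each half with the diffusion of drift $-\partial_uS$, where,
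for $0\le u\le2$,
\[
S(t,u)=\frac{u^2}{\lambda_t}-\lambda_t\,\frac{u^3}3,
\qquad \lambda_t=\varth[2(\ell-t)].
\]
The first term is the action of the harmonic oscillator, and the second
is a cubic correction that is switched off at time $\ell$. The function
$S$ does not solve the Hamilton--Jacobi equation, but the error is
bounded and has a sign:
\[
\partial_tS-\frac12(\partial_uS)^2+W
=(1-\lambda_t^2)\Big(\frac23\,u^3+\frac12\,u^4\Big)\ \ge\ 0 .
\]
After division by $\epsilon$ this error is of order $e^{4t}u^3$. It
therefore absorbs the It\^o correction, which is of order $u$, up to the
integrable remainder $O(e^{-2t})$. Hence the weight is bounded uniformly
in $\epsilon$, in $y$, and in the path, and it suffices to compute its
limit for fixed $y$.

\section{An explicit semiclassical approximation}
\label{sec:3}

In this section we study one half of the profile. For $a\in\bb R$, let
$\varrho^a$ be the law on $C([0,\ell])$ of the Brownian bridge from $a$
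to $0$ with diffusion coefficient $\epsilon$. Our object is the finite
measure
\begin{equation}
\label{kappa}
\kappa^a(du):=\exp\Big\{-\frac{a^2}{2\epsilon\ell}
-\epsilon^{-1}\int_0^\ell\!dt\,W(u_t)\Big\}\,\varrho^a(du).
\end{equation}
Here and below the dependence on $\epsilon$ is often left implicit. For
$0\le s\le t\le\ell$, $s<\ell$, we set
\begin{equation}
\label{lk}
\begin{aligned}
\lambda_t&:=\varth[2(\ell-t)]
=\frac{1-\epsilon e^{4t}}{1+\epsilon e^{4t}}\,,\\
k(t,s)&:=\frac{\varsh[2(\ell-t)]}{\varsh[2(\ell-s)]}
=e^{-2(t-s)}\,\frac{1-\epsilon e^{4t}}{1-\epsilon e^{4s}}\,,
\end{aligned}
\end{equation}
and
\begin{equation}
\label{g}
g_t:=\frac{1-\lambda_t^2}{\epsilon}
=\frac{4e^{4t}}{(1+\epsilon e^{4t})^2}\ \in\ [e^{4t},4e^{4t}].
\end{equation}
Note that $\dot\lambda_t=-2\epsilon g_t$.

Let $w$ be a standard Brownian motion on a probability space
$(\Omega,P)$ and put $\beta_t:=\int_0^tk(t,s)\,dw_s$. The
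Ornstein--Uhlenbeck bridge from $a$ to $0$ is the continuous process
$\eta_t:=a\,k(t,0)+\sqrt\epsilon\,\beta_t$, with $\eta_\ell=0$. On
$[0,\ell)$ it solves
\begin{equation}
\label{eta}
d\eta_t=-\frac{2\eta_t}{\lambda_t}\,dt+\sqrt\epsilon\,dw_t,
\qquad\eta_0=a .
\end{equation}
We denote its law by $\gamma^a$. Mehler's formula, whose proof is
recalled in Appendix~\ref{s:ap}, reads
\begin{equation}
\label{mehler}
\exp\Big\{-\frac{a^2}{2\epsilon\ell}
-\frac2\epsilon\int_0^\ell\!dt\,u_t^2\Big\}\,\varrho^a(du)
=c_\ell\,\exp\Big\{-\frac{a^2}{\epsilon\lambda_0}\Big\}\,\gamma^a(du),
\qquad c_\ell^2:=\frac{2\ell}{\varsh(2\ell)}\,.
\end{equation}

We next add a bounded drift to \eqref{eta}. Let
\[
f(u):=\big(\min\{u_+,2\}\big)^2,\qquad G(u):=\int_0^u\!dr\,f(r).
\]
The function $f$ is bounded and Lipschitz, and we take $f'(u)=2u$ for
$u\in(0,2)$ and $f'(u)=0$ otherwise. Let $\xi$ be the solution to
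\begin{equation}
\label{xi}
\xi_t=a\,k(t,0)+\int_0^t\!ds\,k(t,s)\,\lambda_s\,f(\xi_s)
+\sqrt\epsilon\,\beta_t,\qquad t\in[0,\ell].
\end{equation}
Since $0\le k\lambda\le1$, Picard iteration gives a unique continuous
solution for each realization of $\beta$, and $\xi_\ell=0$. We denote by
$\nu^a$ the law of $\xi$.

The density of $\kappa^a$ with respect to $\nu^a$ involves the functions
\[
U(u):=u^2-G(u),\qquad Q(u):=2G(u)+\frac12f(u)^2,\qquad
R(u):=W(u)-\frac12\big[2u-f(u)\big]^2 .
\]
Their values are
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 & u\le0 & 0\le u\le2 & u\ge2\\ \hline
U(u) & u^2 & u^2-\frac13u^3 & \frac43+(u-2)^2\\
Q(u) & 0 & \frac23u^3+\frac12u^4 & 8u-\frac83\\
R(u) & 2|u|^3+\frac12u^4 & 0 & \frac12(u-2)^3(u+2)
\end{array}
\end{equation}
In particular, $Q$ and $R$ are nonnegative, as is $G$. For
$u\in C([0,\ell])$ we define
\begin{equation}
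\label{H}
H_\epsilon(u):=\frac{2u_0^2}{1-\epsilon}+\frac{2G(u_0)}{1+\epsilon}
+\int_0^\ell\!dt\,\Big[g_t\,Q(u_t)-\frac{\lambda_t}2f'(u_t)
+\epsilon^{-1}R(u_t)\Big].
\end{equation}

\begin{proposition}
\label{t:rep}
For each $\epsilon\in(0,1)$ and $a\in\bb R$,
\begin{equation}
\label{rep}
\kappa^a(du)=c_\ell\,e^{-U(a)/\epsilon}\,e^{-H_\epsilon(u)}\,\nu^a(du).
\end{equation}
Moreover, $H_\epsilon(u)\ge-1$ for every $u\in C([0,\ell])$.
\end{proposition}

\begin{proof}
Let
\[
M:=\exp\Big\{\frac1{\sqrt\epsilon}\int_0^\ell\lambda_tf(\eta_t)\,dw_t
-\frac1{2\epsilon}\int_0^\ell\!dt\,\lambda_t^2f(\eta_t)^2\Big\}.
\]
Since $\lambda f$ is bounded, Girsanov's theorem \cite[\S~3.5]{KS} shows
that $M\,dP$ is a probability under which
$\tilde w_t:=w_t-\epsilon^{-1/2}\int_0^t\!ds\,\lambda_sf(\eta_s)$ is a
Brownian motion. The process $\eta$ solves \eqref{xi} with $\tilde w$ in
place of $w$. Its law under $M\,dP$ is therefore $\nu^a$.

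It\^o's formula holds in its usual form for a $C^1$ function with
Lipschitz derivative, such as $G$. This follows from the It\^o--Tanaka
and occupation times formulae \cite[\S~VI.1]{RY}. By \eqref{eta}, on
$[0,\ell)$,
\[
d\big[\lambda_tG(\eta_t)\big]
=\Big[-2\epsilon g_tG(\eta_t)-2\eta_tf(\eta_t)
+\frac\epsilon2\lambda_tf'(\eta_t)\Big]dt
+\sqrt\epsilon\,\lambda_tf(\eta_t)\,dw_t .
\]
No coefficient is singular at $t=\ell$, so we may integrate over
$[0,\ell]$. Using $\lambda_\ell=0$ and $\lambda_t^2=1-\epsilon g_t$, we
get
\[
\epsilon\log M=-\lambda_0G(a)+\int_0^\ell\!dt\,
\Big[\epsilon g_tQ(\eta_t)-\frac\epsilon2\lambda_tf'(\eta_t)
+2\eta_tf(\eta_t)-\frac12f(\eta_t)^2\Big].
\]
Thus $M$ is a strictly positive function of the path $\eta$, and this
function is $d\nu^a/d\gamma^a$. By \eqref{kappa} and \eqref{mehler},
\[
\frac{d\kappa^a}{d\nu^a}(u)=\frac{c_\ell}{M(u)}\,
\exp\Big\{-\frac{a^2}{\epsilon\lambda_0}
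-\epsilon^{-1}\int_0^\ell\!dt\,\big[W(u_t)-2u_t^2\big]\Big\}.
\]
To obtain \eqref{rep} it remains to note that
$W-2u^2+2uf-\frac12f^2=R$ and that, as
$\lambda_0=(1-\epsilon)/(1+\epsilon)$,
\[
\frac{a^2}{\lambda_0}-\lambda_0G(a)
=U(a)+\epsilon\,\Big[\frac{2a^2}{1-\epsilon}
+\frac{2G(a)}{1+\epsilon}\Big].
\]

We now prove the lower bound. The only negative term in \eqref{H} is
the one containing $f'$, and it vanishes unless $0<u_t<2$. In that case,
by \eqref{g} and \eqref{table},
\[
g_t\,Q(u_t)-\frac{\lambda_t}2f'(u_t)\ \ge\ \frac23\,e^{4t}u_t^3-u_t
\ \ge\ -2e^{-2t},
\]
because the middle expression is positive when $u_t>2e^{-2t}$. Hence
$H_\epsilon(u)\ge-\int_0^\infty\!dt\,2e^{-2t}=-1$.
\end{proof}

We turn to the limit $\epsilon\to0$ for a fixed starting point in
$(0,2)$. Given $z\in\bb R$, let
\[
\bar u^z_t:=1-\bam_z(t)=\frac2{1+e^{2(t-z)}}\,,\qquad t\ge0 .
\]
This function decreases from $\bar u^z_0\in(0,2)$ to $0$, and
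\begin{equation}
\label{ubar}
\frac d{dt}\bar u^z_t=-2\bar u^z_t+(\bar u^z_t)^2,\qquad
\bar u^z_t\le2e^{2z}e^{-2t},\qquad
\int_0^\infty\!dt\,\bar u^z_t=\log\big(1+e^{2z}\big).
\end{equation}

\begin{proposition}
\label{t:lim}
Fix $z\in\bb R$ and let $a=\bar u^z_0$. There is a constant $C=C(z)$
such that, for any $\epsilon$ small enough,
\begin{equation}
\label{tube}
\nu^a\Big(\sup_{t\in[0,\ell]}|u_t-\bar u^z_t|>C\ell\sqrt\epsilon\Big)
\le\frac4\ell\,.
\end{equation}
Moreover, as $\epsilon\to0$,
\begin{equation}
\label{Hlim}
e^{-H_\epsilon}\ \longrightarrow\ \big(1+e^{2z}\big)\,e^{-8e^{4z}}
\qquad\text{in $\nu^a$-probability.}
\end{equation}
\end{proposition}

\begin{proof}
We write $\bar u=\bar u^z$ and $\delta:=\ell\sqrt\epsilon$. The constant
$C$ depends only on $z$ and may change from line to line.

The function $s\mapsto k(t,s)$ is positive and increases to $k(t,t)=1$,
so an integration by parts gives $\sup_t|\beta_t|\le2\sup_t|w_t|$, the
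suprema being over $[0,\ell]$. By Doob's inequality, the event
$\mc B:=\{\sup_t|\beta_t|\le\ell\}$ has probability at least $1-4/\ell$.
The rest of the proof is deterministic and takes place on $\mc B$.

\smallskip
\noindent\emph{Step 1. The path.}
By \eqref{ubar},
\[
\bar u_t=a\,e^{-2t}+\int_0^t\!ds\,e^{-2(t-s)}f(\bar u_s).
\]
By \eqref{lk}, both $e^{2t}k(t,0)$ and $e^{2(t-s)}k(t,s)\lambda_s$
belong to $[1-2\epsilon e^{4t},1]$. Therefore, for $t\in[0,\ell]$ and
$\epsilon$ small enough,
\[
\Big|\bar u_t-a\,k(t,0)
-\int_0^t\!ds\,k(t,s)\,\lambda_s\,f(\bar u_s)\Big|
\le2\epsilon e^{4t}\,\bar u_t\le4e^{2z}\sqrt\epsilon\le\delta .
\]
Let $D_t:=\max_{s\le t}|\xi_s-\bar u_s|$ and note that
$|f(\xi_s)-f(\bar u_s)|\le(2\bar u_s+D_s)D_s$. Comparing the last
display with \eqref{xi}, and using $k(t,s)\lambda_s\le e^{-2(t-s)}$, we
find
\[
D_t\le2\delta+\frac12D_t^2+2\int_0^t\!ds\,\bar u_sD_s .
\]
As long as $D_t\le1$, this gives
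$D_t\le4\delta+4\int_0^t\!ds\,\bar u_sD_s$. Gronwall's inequality and
\eqref{ubar} then yield $D_t\le4\delta\,(1+e^{2z})^4$, which is less
than $1$ for small $\epsilon$. Since $D$ is continuous and $D_0=0$, the
bound holds on all of $[0,\ell]$. This proves \eqref{tube}.

\smallskip
\noindent\emph{Step 2. The weight.}
By Step 1, for small $\epsilon$ we have $-C\delta\le\xi_t<2$, so that
$\frac12f'(\xi_t)=(\xi_t)_+$. From \eqref{table} and \eqref{ubar},
\begin{gather*}
|f'(\xi_t)-f'(\bar u_t)|\le C\delta,\qquad
R(\xi_t)\le C\delta^3,\qquad R(\bar u_t)=0,\\
|Q(\xi_t)-Q(\bar u_t)|\le C\delta\,(\bar u_t+\delta)^2
\le C\delta\,\big(e^{-4t}+\delta^2\big).
\end{gather*}
As $\xi_0=\bar u_0$ and $g_t\le4e^{4t}\le4\epsilon^{-1}$, it follows
that
\[
|H_\epsilon(\xi)-H_\epsilon(\bar u)|
\le C\ell\,\big(\delta+\epsilon^{-1}\delta^3\big)
\le C\ell^4\sqrt\epsilon\ \longrightarrow\ 0 .
\]
The integrand in $H_\epsilon(\bar u)$ is bounded in absolute value by
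$Ce^{-2t}$. Since $g_t\to4e^{4t}$ and $\lambda_t\to1$ for each $t$,
\[
\lim_{\epsilon\to0}H_\epsilon(\bar u)=2a^2+\frac23a^3
+\int_0^\infty\!dt\,\Big[e^{4t}\Big(\frac83\bar u_t^3
+2\bar u_t^4\Big)-\bar u_t\Big].
\]
The differential equation in \eqref{ubar} gives
\[
e^{4t}\Big(\frac83\bar u_t^3+2\bar u_t^4\Big)
=\frac d{dt}\Big[e^{4t}\Big(2\bar u_t^2+\frac23\bar u_t^3\Big)\Big].
\]
The last bracket equals $2a^2+\frac23a^3$ at $t=0$ and tends to
$8e^{4z}$ as $t\to\infty$. Hence
$H_\epsilon(\bar u)\to8e^{4z}-\log(1+e^{2z})$, and \eqref{Hlim}
follows.
\end{proof}

\section{Weak convergence of the measure}
\label{sec:4}

We now join the two halves. Let $u^+,u^-\in C([0,\ell])$ vanish at
$\ell$ and satisfy $u^+_0+u^-_0=2$. We denote by $J(u^+,u^-)$ the
profile $x\in\mc X$ given by
\[
x(t)=1-u^+_t,\qquad x(-t)=-1+u^-_t,\qquad t\in[0,\ell],
\]
and by $x(t)=\sgn(t)$ for $|t|\ge\ell$. For $F$ bounded and measurable
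on $\mc X$ and $y\in\bb R$, let
\begin{equation}
\label{Phi}
\Phi_\epsilon(F,y):=e^{-2(|y|-1)_+^2/\epsilon}
\int\!\nu^{1-y}(du^+)\,\nu^{1+y}(du^-)\,
e^{-H_\epsilon(u^+)-H_\epsilon(u^-)}\,F\big(J(u^+,u^-)\big).
\end{equation}

\begin{lemma}
\label{t:glue}
For each bounded and measurable $F$,
\begin{equation}
\label{glue}
Z_\epsilon\,\mu_\epsilon(F)=N_\epsilon\int\!dy\,\Phi_\epsilon(F,y),
\qquad
N_\epsilon:=\frac{c_\ell^2}{\sqrt{\pi\epsilon\ell}}\,
\exp\Big\{\frac1{\epsilon\ell}-\frac4{3\epsilon}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Under $\varrho_\epsilon$, the variable $x(0)$ is a centered Gaussian
with variance $\epsilon\ell/2$. Its density can be written as
\[
\frac{e^{1/(\epsilon\ell)}}{\sqrt{\pi\epsilon\ell}}\,
\exp\Big\{-\frac{(1-y)^2}{2\epsilon\ell}
-\frac{(1+y)^2}{2\epsilon\ell}\Big\}.
\]
Given $x(0)=y$, the paths $u^\pm_t=1\mp x(\pm t)$ are independent with
laws $\varrho^{1\mp y}$. Since $V$ is even, $2V(x(\pm t))=W(u^\pm_t)$.
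By \eqref{mu} and \eqref{kappa} we thus have
\[
Z_\epsilon\,\mu_\epsilon(F)
=\frac{e^{1/(\epsilon\ell)}}{\sqrt{\pi\epsilon\ell}}
\int\!dy\int\!\kappa^{1-y}(du^+)\,\kappa^{1+y}(du^-)\,
F\big(J(u^+,u^-)\big).
\]
We conclude by \eqref{rep} and the identity
\[
U(1-y)+U(1+y)=\frac43+2\,(|y|-1)_+^2,
\]
which is read from \eqref{table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $F$ be bounded and continuous. Since $H_\epsilon\ge-1$,
\begin{equation}
\label{dom}
|\Phi_\epsilon(F,y)|\le e^2\,\|F\|_\infty\,e^{-2(|y|-1)_+^2/\epsilon}.
\end{equation}
Hence the functions $\Phi_\epsilon(F,\cdot)$, $\epsilon\in(0,1)$, are
dominated by a single integrable function, and they tend to zero for
$|y|>1$.

For $|y|<1$ we write $y=\bam_z(0)=-\varth z$. Then
$1\mp y=\bar u^{\pm z}_0$ and, for $t\ge0$,
\[
\bam_z(t)=1-\bar u^z_t,\qquad\bam_z(-t)=-1+\bar u^{-z}_t .
\]
We apply Proposition~\ref{t:lim} to $u^+$ with $z$ and to $u^-$ with
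$-z$. By \eqref{tube}, together with the bound
$|\bam_z(t)-\sgn(t)|\le2e^{2|z|}\sqrt\epsilon$ for $|t|\ge\ell$, we have
$\|J(u^+,u^-)-\bam_z\|_\infty\to0$ in probability. By \eqref{Hlim} and
the continuity of $F$, the integrand in \eqref{Phi} converges in
probability to a constant. As it is bounded by $e^2\|F\|_\infty$,
\begin{align*}
\lim_{\epsilon\to0}\Phi_\epsilon(F,-\varth z)
&=\big(1+e^{2z}\big)\big(1+e^{-2z}\big)\,
e^{-8e^{4z}-8e^{-4z}}\,F(\bam_z)\\
&=4\varch^2(z)\,e^{-16\varch(4z)}\,F(\bam_z).
\end{align*}
The factor $\varch^2(z)$ cancels the Jacobian in
$|dy|=dz/\varch^2(z)$. By dominated convergence,
\begin{equation}
\label{final}
\lim_{\epsilon\to0}\int\!dy\,\Phi_\epsilon(F,y)
=4\int\!dz\,e^{-16\varch(4z)}\,F(\bam_z).
\end{equation}
By \eqref{glue}, $\mu_\epsilon(F)$ is the ratio of
$\int\!dy\,\Phi_\epsilon(F,y)$ to $\int\!dy\,\Phi_\epsilon(1,y)$. The
theorem follows from \eqref{final}.
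\end{proof}

\noindent\emph{Remark.}
The proof has three further consequences. First, since
$c_\ell^2=4\ell\sqrt\epsilon/(1-\epsilon)$, taking $F=1$ in \eqref{glue}
and \eqref{final} gives
\[
Z_\epsilon=\big(16+o(1)\big)\sqrt{\frac\ell\pi}\,
\exp\Big\{\frac1{\epsilon\ell}-\frac4{3\epsilon}\Big\}
\int\!dz\,e^{-16\varch(4z)} .
\]
Second, the density of $x(0)$ under $\mu_\epsilon$ is proportional to
$\Phi_\epsilon(1,\cdot)$, which converges in $L_1(\bb R)$. The law of
$x(0)$ therefore converges in total variation. Third, let $F_\epsilon$
be the indicator of the event
$\{\inf_z\|x-\bam_z\|_\infty>\ell^2\sqrt\epsilon\}$. By \eqref{tube} and
\eqref{dom}, $\Phi_\epsilon(F_\epsilon,y)\to0$ for $|y|\ne1$, so this
event has vanishing $\mu_\epsilon$-probability.

\appendix
\section{Mehler's formula}
\label{s:ap}

The identity \eqref{mehler} is classical, see e.g.\ \cite{Simon}. We
verify it here in the form used above.

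Let first $a=0$. Under $\varrho^0$, the coefficients of $u$ in the
orthonormal sine basis of $L_2([0,\ell])$ are independent centered
Gaussians with variances $\epsilon\,(\pi n/\ell)^{-2}$, $n\ge1$. The
left hand side of \eqref{mehler} thus has total mass
$\prod_{n\ge1}\big[1+(2\ell/\pi n)^2\big]^{-1/2}=c_\ell$. Once
normalized, it is the centered Gaussian measure with covariance
$\epsilon\,(-\partial_t^2+4)^{-1}$, with Dirichlet boundary conditions.
This measure is $\gamma^0$, because for $s\le t$ the covariance of
$\beta_s$ and $\beta_t$ is
\[
\int_0^s\!dr\,k(s,r)\,k(t,r)
=\frac{\varsh(2s)\,\varsh[2(\ell-t)]}{2\varsh(2\ell)}\,,
\]
which is the Green function of $-\partial_t^2+4$.

For general $a$, let $h_t:=a\,k(t,0)$, so that $\ddot h=4h$, $h_0=a$,
and $h_\ell=0$. By the Cameron--Martin formula, under the translation
$u=h+v$ the measure $e^{-a^2/(2\epsilon\ell)}\varrho^a(du)$ becomes
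\[
\exp\Big\{-\epsilon^{-1}\int_0^\ell\!dt\,
\Big[\frac12\dot h_t^2-\ddot h_t\,v_t\Big]\Big\}\,\varrho^0(dv).
\]
When we multiply by
$\exp\{-2\epsilon^{-1}\int_0^\ell\!dt\,(h_t+v_t)^2\}$, the terms linear
in $v$ cancel. The terms that do not depend on $v$ add up to
\[
\int_0^\ell\!dt\,\Big[\frac12\dot h_t^2+2h_t^2\Big]
=-\frac12\,h_0\,\dot h_0=\frac{a^2}{\lambda_0}\,.
\]
Since $\gamma^a$ is the translate of $\gamma^0$ by $h$, \eqref{mehler}
follows from the case $a=0$.

\end{document}
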